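\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sM}{\mathsf M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sW}{\mathsf W}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\sw}{\mathsf w}
\newcommand{\su}{\mathsf u}
\newcommand{\st}{\mathsf t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\io}{\iota}
\newcommand{\ot}{\otimes}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{definition}{Definition}[section]
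\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{introdef}{Definition}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\begin{center}
{\huge\bf Depth two inclusions of factors beyond}

\medskip

{\huge\bf locally compact quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip

{\sc Abstract}

\medskip

By a theorem of M.~Enock and R.~Nest, an irreducible depth two inclusion of factors comes from a locally compact quantum group as soon as it carries a regular operator valued weight. We show that this hypothesis cannot be removed, even for the hyperfinite II$_\infty$ factor. To every homogeneous convex cone we attach an irreducible depth two inclusion of hyperfinite II$_\infty$ factors that does not come from any locally compact quantum group. Its relative commutants determine the cone, so there are uncountably many such inclusions. A variant with the same relative commutants has no operator valued weight at all. The Galois correspondence for intermediate subfactors fails in all these examples. Their symmetry is a von Neumann bialgebra without Haar weights, built from the additive semigroup of the cone. The role of the missing inverse is taken over by the self-conjugacy of half-sided modular translations.

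\section*{Introduction}

A definition of quantum group can be tested by asking whether it covers the symmetries that operator algebras actually have. The accepted definition in the non-compact case is that of J.~Kustermans and S.~Vaes \cite{KV1,KV2}. By a von Neumann bialgebra we mean a von Neumann algebra $\sM$ with a coassociative unital normal $^*$-homomorphism $\de_\sM:\sM\to\sM\ot\sM$.

\begin{introdef}\label{def1}
A locally compact quantum group is a von Neumann bialgebra that has a left invariant and a right invariant normal semifinite faithful weight.
\end{introdef}

This is a demanding requirement, and natural candidates often have to be enlarged to meet it. S.L.~Woronowicz \cite{Wor} found that quantum $SU(1,1)$ is not a locally compact quantum group. L.I.~Korogodsky \cite{Kor} proposed to add a second component, and E.~Koelink and Kustermans \cite{KK} proved that the enlarged object has a coassociative comultiplication and Haar weights. A similar repair is familiar from matched pairs of groups \cite{BS1}. Among the increasing affine maps of the line, the product of the stabilizers of $0$ and $1$ fills only half of the group, and one obtains a quantum group after adding the reflections. Such examples raise the question whether every symmetry of an operator algebra has to fit Definition \ref{def1}.

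\smallskip

A.~Ocneanu's notion of depth two makes this question precise, because it recognizes a symmetry from an inclusion of factors without presupposing what kind of object the symmetry is.

\begin{introdef}\label{def2}
Let $M_0\subseteq M_1$ be an inclusion of factors with Jones tower $M_0\subseteq M_1\subseteq M_2\subseteq\cdots$.
\begin{enumerate}
\item The inclusion is irreducible if $M_0'\cap M_1=\C$. It has depth two if $M_0'\cap M_1\subseteq M_0'\cap M_2\subseteq M_0'\cap M_3$ is a basic construction.
\item A normal semifinite faithful operator valued weight $M_1\to M_0$ is regular if the dual operator valued weights $M_2\to M_1$ and $M_3\to M_2$ are semifinite on $M_0'\cap M_2$ and on $M_1'\cap M_3$ respectively.
\item The inclusion comes from a locally compact quantum group $\sM$ if there is an action $\beta:M_1\to\sM\ot M_1$ with fixed point algebra $M_0$ that extends to an isomorphism of $M_2$ onto the crossed product $\sM\ltimes M_1$.
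\end{enumerate}
\end{introdef}

Every inclusion $M_0\subseteq\sM\ltimes M_0$ is of the form (3), through the dual action \cite[Sec.~5]{Va1}. For finite index, Ocneanu stated that irreducible depth two inclusions are crossed products by finite quantum groups. Proofs were given by W.~Szyma\'nski \cite{Sz}, R.~Longo \cite{Lo} and M.-C.~David \cite{Da}. R.~Herman and Ocneanu \cite{HO} began the study of infinite index. The general theorem is due to M.~Enock and R.~Nest \cite{EN,En}, and reads as follows in the formulation of \cite[Sec.~5]{Va1}:
\begin{quote}
{\it An irreducible depth two inclusion of $\sigma$-finite factors with a regular operator valued weight comes from a locally compact quantum group.}
\end{quote}
Conversely, every locally compact quantum group arises in this way \cite{Va1,Va2}.

\smallskip

Regularity is the hypothesis that supplies the Haar weights. As far as we know, it has remained undecided whether it is really needed. One caveat applies to this question. The depth two condition holds for an empty reason when all relative commutants are trivial, as happens for the half-sided modular inclusions of \cite{LTU,LS}. The inclusions of interest are those that also share the following property with irreducible crossed products:
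\begin{quote}
(S) \ There is an isomorphism $M_3\to M_1\ot B(\cK)$, for some Hilbert space $\cK$, that sends every $x\in M_0$ to $x\ot1$. Moreover $M_2$ is generated by $M_1$ and $M_0'\cap M_2$.
\end{quote}
We show that regularity is needed, also under (S) and also for the hyperfinite factor. A homogeneous cone is an open convex cone, containing no line, in a non-zero finite dimensional real vector space, on which its linear automorphisms act transitively.

\begin{maintheorem}
For every homogeneous cone $\Om$ there is an inclusion $M_0\subseteq M_1$ of hyperfinite {\rm II}$_\infty$ factors, with a trace preserving operator valued weight, such that the following holds.
\begin{enumerate}
\item The inclusion is irreducible, has depth two and satisfies {\rm (S)}.
\item It does not come from a locally compact quantum group. In particular, it has no regular operator valued weight.
\item The algebra $M_0'\cap M_3$, with its subalgebras $M_0'\cap M_2$ and $M_1'\cap M_3$, determines $\Om$ up to linear isomorphism.
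\item There are continuum many intermediate subfactors $P$ that all have the same relative commutant $P'\cap M_2$.
\end{enumerate}
There is also an inclusion of injective type {\rm III} factors, with the same relative commutants as in {\rm (3)}, that satisfies {\rm (1)--(4)} and has no normal semifinite faithful operator valued weight.
\end{maintheorem}

There are uncountably many homogeneous cones up to isomorphism \cite{Vin}, so (3) yields uncountably many different inclusions. Statement (4) contrasts with the Galois correspondence for compact groups and compact quantum groups \cite{ILP,Tom}, where an intermediate subfactor is determined by its relative commutant.

\smallskip

Let us explain the idea for $\Om=(0,\infty)$. In a group of automorphisms, the conjugate of an element is its inverse, and this is why one expects depth two to produce a group. But a half-sided modular inclusion, in the sense of H.-J.~Borchers \cite{Bor} and H.-W.~Wiesbrock \cite{Wie}, gives endomorphisms $\rho_a$, $a>0$, with $\rho_a\rho_b=\rho_{a+b}$, each of which is {\it its own} conjugate. The modular group rescales $a$. After forming the crossed product by these dilations, the $\rho_a$ merge into one self-conjugate endomorphism whose square is a multiple of itself. That is the depth two condition. The order of the half line survives in the relative commutants, and no quantum group can produce it.

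\smallskip

Most of the ingredients are known, and what is new is their combination. The passage through crossed products follows the group type subfactors of D.~Bisch and U.~Haagerup \cite{BH} and the treatment of bicrossed products in \cite{Va2}. The modular translations are obtained from positive energy representations as in \cite{BGL}. Enforcing outerness by a mixing shift is a standard device. For the half line, the associativity of our symmetry is a solution of the pentagon equation found in \cite{KS}; see \cite{BS2,BSV} for pentagonal transformations in general. Positive semigroups also appear in \cite{DSSV,DJM}, where a deformation turns them into locally compact quantum groups. We do not deform, and the Haar weights are absent.

\smallskip

The answer given here is a negative one, and we do not offer axioms that cover all depth two inclusions. We also do not know whether the obstruction of section 4 is the only one, and our examples do not include quantum $SU(1,1)$ itself.

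\smallskip

Section 1 attaches a von Neumann bialgebra to a cone, and section 2 prepares the algebra on which it will act. In section 3 we define the action, compute the Jones tower and prove statement (1). Statement (3) is formulated there too, but its proof is deferred to section 5. Section 4 deals with operator valued weights and with statements (2) and (4). The appendix collects what we use from modular theory.

\section*{Notations and conventions.}

Hilbert spaces are separable and inner products are linear in the first variable. We write $\ot$ for tensor products of Hilbert spaces and of von Neumann algebras, $\io$ for an identity map, and we use leg numbering. The abbreviation n.s.f.\ stands for normal semifinite faithful. The basic construction of $M_0\subseteq M_1$ is $M_2=\mathcal JM_0'\mathcal J$, formed in the standard representation of $M_1$ with modular conjugation $\mathcal J$. Iterating it gives the Jones tower.

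Open subsets of vector spaces carry Lebesgue measure. Bounded measurable functions, scalar or operator valued, are identified with multiplication operators. A diffeomorphism induces a unitary between $L^2$-spaces, by transport of functions and multiplication with the square root of the Jacobian. This assignment respects composition.

\section{The von Neumann bialgebra underlying a homogeneous cone.}

Fix a homogeneous cone $\Om\subseteq V$ and a point $e\in\Om$. We write $u<v$ if $v-u\in\Om$, and $\Om^*\subseteq V^*$ is the open dual cone. By \cite{Vin} there is a closed connected solvable group $L\subseteq GL(V)$ that contains the positive scalars and acts simply transitively on $\Om$. For $a\in\Om$, let $l_a\in L$ be the element with $l_ae=a$. One may keep in mind the half line, or the positive definite matrices with the triangular group.

Define
$$I=\{\,v\in V\mid 0<v<e\,\}\qquad\text{and}\qquad [a,b]=l_{a+b}^{-1}\,a\in I\quad(a,b\in\Om)\,.$$
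The map $(s,v)\mapsto(l_sv,\,l_s(e-v))$ is a diffeomorphism $\Om\times I\to\Om\times\Om$, with inverse $(a,b)\mapsto(a+b,[a,b])$. It turns the action of $L$ on the first variable into the diagonal action. In particular $[a,b]$ labels the $L$-orbit of $(a,b)$.

Set $K=L^2(\Om)$ and $B=B(K)$. Let $W:K\ot L^2(I)\to K\ot K$ be the unitary induced by this diffeomorphism. For $l\in L$, let $d_l$ be the unitary on $K$ given by $(d_l\xi)(a)=(\det l)^{-1/2}\,\xi(l^{-1}a)$.

\begin{proposition}\label{bialg}
The formula $\de(k)=W(k\ot1)W^*$ turns $B$ into a cocommutative von Neumann bialgebra, and
\begin{equation}\label{comult}
\de(f)(a,b)=f(a+b)\quad(f\in L^\infty(\Om))\,,\qquad\de(d_l)=d_l\ot d_l\quad(l\in L)\,.
\end{equation}
\end{proposition}
\begin{proof}
The two formulas restate the properties of the diffeomorphism. Since $L^\infty(\Om)$ is maximal abelian and $L$ is transitive, $L^\infty(\Om)$ and the $d_l$ generate $B$. On these generators, coassociativity and cocommutativity are clear.
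\end{proof}

Put $D=\de(B)'=W(1\ot B(L^2(I)))W^*$. This is an infinite type I factor. The $L$-invariant functions on $\Om^2$, that is, the functions of $[a,b]$, form a maximal abelian subalgebra of it. With $\de^{(2)}=(\de\ot\io)\de$ we define three algebras on $K\ot K\ot K$,
$$\cR=\de^{(2)}(B)'\,,\qquad\cP=1\ot D\subseteq\cR\,,\qquad\cQ=D\ot1\subseteq\cR\,.$$
They will reappear as relative commutants. We write $\cP^c=\cP'\cap\cR$ and $\cQ^c=\cQ'\cap\cR$. We also need four $I$-valued functions of $(a,b,c)\in\Om^3$:
$$\sz=[b,c]\,,\qquad\sw=[a,b]\,,\qquad\sx=[a,b+c]\,,\qquad\sy=[a+b,c]\,.$$

\begin{proposition}\label{triple}
\begin{enumerate}
\item The inclusion $\C\subseteq\cP\subseteq\cR$ is a basic construction.
\item The functions of $\sz$, $\sw$, $\sx$, $\sy$ form maximal abelian subalgebras of $\cP$, $\cQ$, $\cP^c$, $\cQ^c$ respectively.
\item The map $(a,b,c)\mapsto(a+b+c,\sx,\sy)$ is a diffeomorphism of $\Om^3$ onto $\Om\times\{(u,v)\in I^2\mid u<v\}$.
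\item The functions of $\sz$ and of $\sw$ together generate the algebra of $L$-invariant elements of $L^\infty(\Om^3)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\de^{(2)}(k)=W_{23}(\de(k)\ot1)W_{23}^*$. So $\Ad W_{23}^*$ maps $\cR$ onto $D\ot B(L^2(I))$ and $\cP$ onto $1\ot B(L^2(I))$. Both tensor factors are infinite type I factors, which gives (1). It also gives $\cP^c=(\io\ot\de)(D)$. In the same way $\cQ^c=(\de\ot\io)(D)$. Now (2) follows from (\ref{comult}) and the description of $D$.

For (3), note that $\sx=l_s^{-1}a$ and $\sy=l_s^{-1}(a+b)$, where $s=a+b+c$.

For (4), suppose that $\sw$ and $\sz$ take the same values at $(a,b,c)$ and at $(a',b',c')$. Then $(a',b')=(la,lb)$ and $(b',c')=(mb,mc)$ for some $l,m\in L$. From $lb=mb$ we get $l=m$. So $(\sw,\sz)$ separates the $L$-orbits, which by (3) are parametrized by an open set. A countable separating family of Borel functions on that set generates its $L^\infty$-algebra.
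\end{proof}

For $\Om=(0,\infty)$ and $e=1$, the change from one bracketing of $a+b+c$ to the other is
$$(\sw,\sy)\ \mapsto\ (\sx,\sz)=\Bigl(\sw\sy\,,\ \frac{(1-\sw)\,\sy}{1-\sw\sy}\Bigr)\,.$$
This is the pentagonal map on $(0,1)^2$ mentioned in the introduction.

\section{The von Neumann algebra on which $(B,\de)$ acts.}

We first enlarge $L$, for two reasons. A unimodular group will give a trace, and a central copy of $\Z$ will give irreducibility. Let $\chi(l)=|\det\Ad l|^{-1}$, where $\Ad$ is the adjoint representation of $L$. Let $L$ act on $\R$ by multiplication with $\chi$, and set
$$G=(\R\rtimes L)\times\Z\,.$$
This group is solvable and unimodular. It acts on $V$ through $L$, and for $g\in G$ we write $ga$, $\det g$ and $d_g$ accordingly. The following elements are central in $G$:
$$\zeta=(0,1,1)\qquad\text{and}\qquad s_t=(0,e^{-2\pi t},0)\quad(t\in\R)\,.$$
The element $\zeta$ generates $\Z$ and acts trivially on $V$.

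The construction has two versions, which we treat simultaneously:
$$\text{Case 1:}\quad\Theta=\Om^*\,,\qquad\qquad\text{Case 2:}\quad\Theta=\Om^*\cup-\Om^*\,.$$
The group $G$ acts faithfully on $\Theta\times\R\times\Z$ by
$$(r_0,l,n)\cdot(p,r,k)=\bigl((l^\top)^{-1}p,\ r_0+\chi(l)r,\ k+n\bigr)\,.$$
Let $\su_g$ be the induced unitaries on $\fh=L^2(\Theta\times\R\times\Z)$. For $v\in V$, let $\st_v$ be multiplication by $e^{i\langle p,v\rangle}$, and let $j$ be complex conjugation. Then
\begin{equation}\label{onepart}
\su_g\st_v\su_g^*=\st_{gv}\,,\qquad j\su_gj=\su_g\,,\qquad j\st_vj=\st_{-v}\,.
\end{equation}
Define a strictly positive operator $\delta$ by $\delta^{it}=\su_{s_{\pm t}}$ on the functions supported over $\pm\Om^*$. The unitaries $\delta^{it}$ commute with $j$ and with all $\su_g$, and
\begin{equation}\label{scal}
\delta^{it}\st_v\delta^{-it}\ \text{ is multiplication by }\ \exp\bigl(i\,e^{\mp2\pi t}\langle p,v\rangle\bigr)\ \text{ over }\pm\Om^*\,.
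\end{equation}

Let $\cH$ be the symmetric Fock space over $\fh$, with vacuum $\xi_0$. Let $U(g)$, $T(v)$, $J$ and $\nabla^{it}$ be the second quantizations of $\su_g$, $\st_v$, $j$ and $\delta^{it}$. They all fix $\xi_0$. Let $\cA\subseteq B(\cH)$ be the von Neumann algebra that Result \ref{fock} associates to $(j,\delta)$. It is injective, $\xi_0$ is cyclic and separating for it, and $J$ and $\nabla$ are the corresponding modular conjugation and modular operator.

\begin{proposition}\label{data}
Let $g\in G$, $v\in V$ and $a\in\Om$.
\begin{enumerate}
\item $U(g)T(v)U(g)^*=T(gv)$, \ $JU(g)J=U(g)$ \ and \ $JT(v)J=T(-v)$.
\item $U(g)\cA U(g)^*=\cA$ \ and \ $T(a)\cA T(a)^*\subseteq\cA$.
\item The only elements of $\cA$ that commute with $U(\zeta)$ are the scalars.
\item The map $(g,v)\mapsto U(g)^*T(v)$ is injective.
\item In Case 1 we have $\nabla^{it}=U(s_t)$. In Case 2, if $t\neq0$, the operator $\nabla^{it}T(a)\nabla^{-it}$ is not of the form $U(g)T(v)$.
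\end{enumerate}
\end{proposition}
\begin{proof}
Statement (1) follows from (\ref{onepart}). Statement (2) follows from Result \ref{fock} and Lemma \ref{half}, since $\su_g$ commutes with $j$ and $\delta$.

The powers of $\su_\zeta$ tend weakly to $0$, so every vector fixed by $U(\zeta)$ is a multiple of $\xi_0$. As $\xi_0$ is separating, this proves (3).

The operator $\su_g$ is a multiplication operator only if $g$ is the identity, and $\st_v$ determines $v$. This proves (4).

The first claim of (5) holds by definition. For the second, an equality $\delta^{it}\st_a\delta^{-it}=\su_g\st_v$ would force $g$ to be the identity. By (\ref{scal}) it would then give both $v=e^{-2\pi t}a$ and $v=e^{2\pi t}a$, which is impossible.
\end{proof}

By (2) we have endomorphisms $\rho_a=\Ad T(a)$ of $\cA$ for $a\in\Om$, and $\rho_a\rho_b=\rho_{a+b}$.

\begin{definition}
Let $N$ be the crossed product of $\cA$ by $G$. It acts on $L^2(G,\cH)$ and is generated by the operators
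$$(\pi(x)\xi)(g)=U(g)^*xU(g)\,\xi(g)\quad(x\in\cA)\,,\qquad(\lambda_h\xi)(g)=\xi(h^{-1}g)\quad(h\in G)\,.$$
\end{definition}

Note that $N\subseteq\cA\ot B(L^2(G))$. By Result \ref{crossed}, $N$ is injective and in standard form, with modular conjugation
$$(J_N\xi)(g)=U(g)^*J\,\xi(g^{-1})\,.$$
Consequently $N'$ contains the operators $J_N\lambda_hJ_N$, which are given by
\begin{equation}\label{right}
(J_N\lambda_hJ_N\,\xi)(g)=U(h)\,\xi(gh)\,.
\end{equation}

\section{The action and its Jones tower.}

The whole tower will be read off from one unitary. On $L^2(G,\cH)\ot K=L^2(G\times\Om,\cH)$ define
$$(Z\xi)(g,a)=(\det g)^{-1/2}\,T(g^{-1}a)\,\xi(g,g^{-1}a)\,.$$
Its adjoint is $(Z^*\xi)(g,a)=(\det g)^{1/2}\,T(-a)\,\xi(g,ga)$. Let $C$ denote complex conjugation on $K$.

\begin{proposition}\label{action}
The formula $\al(n)=Z(n\ot1)Z^*$ defines an injective unital normal $^*$-homomorphism $\al:N\to N\ot B$. It satisfies
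\begin{equation}\label{gen}
\al(\pi(x))=\bigl(\,a\mapsto\pi(\rho_a(x))\,\bigr)\in N\ot L^\infty(\Om)\,,\qquad\al(\lambda_h)=\lambda_h\ot d_h\,,
\end{equation}
and $(\al\ot\io)\al=(\io\ot\de)\al$. Moreover
\begin{equation}\label{conj}
(J_N\ot C)\,Z\,(J_N\ot C)=Z^*\,.
\end{equation}
\end{proposition}
\begin{proof}
The operator $Z(\pi(x)\ot1)Z^*$ is multiplication by the function
$$(g,a)\ \mapsto\ T(g^{-1}a)\,U(g)^*xU(g)\,T(g^{-1}a)^*=U(g)^*\rho_a(x)U(g)\,.$$
Both $Z(\lambda_h\ot1)\xi$ and $(\lambda_h\ot d_h)Z\xi$ take the value $(\det g)^{-1/2}\,T(g^{-1}a)\,\xi(h^{-1}g,g^{-1}a)$ at $(g,a)$. This proves (\ref{gen}), and hence $\al(N)\subseteq N\ot B$.

The maps $(\al\ot\io)\al$ and $(\io\ot\de)\al$ both send $\pi(x)$ to the function $(a,b)\mapsto\pi(\rho_{a+b}(x))$, and both send $\lambda_h$ to $\lambda_h\ot d_h\ot d_h$. So they agree.

Finally, the left hand side of (\ref{conj}), applied to $\xi$ and evaluated at $(g,a)$, equals
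$$(\det g)^{1/2}\,U(g)^*J\,T(ga)\,U(g)J\,\xi(g,ga)=(\det g)^{1/2}\,T(-a)\,\xi(g,ga)$$
by Proposition \ref{data}(1).
\end{proof}

Equation (\ref{conj}) is the place where the relation $JT(a)J=T(-a)$ stands in for the inverse that the semigroup $\Om$ lacks.

\begin{definition}
The inclusion associated to $\Om$ is $M_0=\al(N)\subseteq M_1=N\ot B$.
\end{definition}

The next lemma will be used twice.

\begin{lemma}\label{shift}
If $m\in N\ot B$ commutes with $\lambda_\zeta\ot1$, then $m=1_\cH\ot m_0$ for an operator $m_0$ on $L^2(G\times\Om)$.
\end{lemma}
\begin{proof}
The element $m$ also commutes with $J_N\lambda_\zeta J_N\ot1$. Since $\zeta$ is central, (\ref{right}) shows that $J_N\lambda_\zeta J_N\lambda_\zeta=U(\zeta)\ot1$. So $m\in\cA\ot B(L^2(G\times\Om))$ commutes with $U(\zeta)\ot1$. By Proposition \ref{data}(3), all slices of $m$ that lie in $\cA$ are scalars.
\end{proof}

\begin{proposition}\label{irred}
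We have $M_0'\cap M_1=\C$. In particular $M_0$ and $M_1$ are factors.
\end{proposition}
\begin{proof}
Let $m$ be a unitary in $M_0'\cap M_1$. It commutes with $\al(\lambda_\zeta)=\lambda_\zeta\ot1$, so $m=1\ot m_0$ by Lemma \ref{shift}.

Take $x\in\cA$ and $\eta\in\cH$, and apply the functional $\langle\,\cdot\,\xi_0,\eta\rangle$ to the leg $\cH$ of the equation $m\,\al(\pi(x))\,m^*=\al(\pi(x))$. We find that $m_0$ commutes with the function
$$(g,a)\mapsto\langle U(g)^*T(a)\,x\xi_0,\eta\rangle\,.$$
As $\cA\xi_0$ is dense, $m_0$ commutes with all matrix coefficients of $(g,a)\mapsto U(g)^*T(a)$. This map is injective by Proposition \ref{data}(4). So Lemma \ref{borel} shows that $m_0$ commutes with $L^\infty(G\times\Om)$, and hence belongs to it.

Because $m$ commutes with the operators (\ref{right}), the function $m_0$ does not depend on $g$. Because $m$ commutes with the $\lambda_h\ot d_h$ and $L$ is transitive on $\Om$, it is constant.
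\end{proof}

\begin{proposition}\label{tower}
The Jones tower of $M_0\subseteq M_1$ is
$$N\ \xrightarrow{\ \al\ }\ N\ot B\ \xrightarrow{\ \al\ot\io\ }\ N\ot B\ot B\ \xrightarrow{\ \al\ot\io\ot\io\ }\ N\ot B\ot B\ot B\ \longrightarrow\ \cdots$$
\end{proposition}
\begin{proof}
Let $M_1$ act on the legs 1 and 3 of $L^2(G,\cH)\ot K\ot K$. This is a standard form, with modular conjugation $\mathcal J=\Sigma_{23}(J_N\ot C\ot C)$, where $\Sigma$ is the flip. Here
$$M_0'=Z_{13}(N'\ot B\ot B)Z_{13}^*\,,$$
and (\ref{conj}) gives $\mathcal JZ_{13}\mathcal J=Z_{12}^*$. Therefore
$$M_2=\mathcal JM_0'\mathcal J=Z_{12}^*(N\ot B\ot B)Z_{12}\,.$$
So $\Ad Z_{12}$ maps $M_2$ onto $N\ot B\ot B$, and it sends $m_{13}$ to $(\al\ot\io)(m)$ for $m\in M_1$.

Thus $M_1\subseteq M_2$ is the tensor product of $M_0\subseteq M_1$ with $B$. The basic construction commutes with such tensor products, so the later steps follow by induction.
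\end{proof}

From now on we identify $M_n$ with $N\ot B^{\ot n}$.

\begin{theorem}\label{depth}
Inside $M_3$ we have
$$M_0'\cap M_3=1\ot\cR\,,\qquad M_0'\cap M_2=1\ot\cP\,,\qquad M_1'\cap M_3=1\ot\cQ\,.$$
The inclusion $M_0\subseteq M_1$ has depth two and satisfies {\rm (S)}.
\end{theorem}
\begin{proof}
The embedding of $N$ in $M_2$ is $(\io\ot\de)\al$, which equals $\Ad(1\ot W)(\al(\cdot)\ot1)$. By Proposition \ref{irred}, the relative commutant of its image is
$$(1\ot W)\bigl(1\ot1\ot B(L^2(I))\bigr)(1\ot W^*)=1\ot D\,.$$
Applying $\al\ot\io\ot\io$ gives the formula for $M_0'\cap M_2$. The image of $M_1$ in $M_3$ is $(\io\ot\de)\al(N)\ot B$, which gives the formula for $M_1'\cap M_3$.

The embedding of $N$ in $M_3$ is $(\io\ot\de^{(2)})\al$. Now $\de^{(2)}(k)=W'(k\ot1)W'^*$ for a unitary $W':K\ot L^2(I^2)\to K^{\ot3}$. So $\Ad(1\ot W'^*)$ is an isomorphism $M_3\to M_1\ot B(L^2(I^2))$ that sends $x\in M_0$ to $x\ot1$. This is the first half of (S), and with Proposition \ref{irred} it gives $M_0'\cap M_3=1\ot\cR$. Depth two is then Proposition \ref{triple}(1).

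It remains to show that the algebra $P\subseteq M_2$ generated by $M_1=\al(N)\ot B$ and $1\ot D$ is all of $M_2$. The commutant of $(1\ot B)\cup D$ in $B\ot B$ is $(B\ot1)\cap\de(B)$. By cocommutativity, an element of this intersection also lies in $1\ot B$, so it is a scalar. Hence $P$ contains $1\ot B\ot B$, and $P=N_0\ot B\ot B$ for a von Neumann algebra $N_0$ that contains all slices $(\io\ot\omega)\al(n)$, $\omega\in B_*$. By (\ref{gen}), $N_0$ contains every $\lambda_h$ and every $\pi(\rho_a(x))$. Letting $a$ tend to $0$, we see that it contains every $\pi(x)$. So $N_0=N$.
\end{proof}

The triple $(\cR,\cP,\cQ)$ is thus an invariant of the inclusion, and it is the same in Cases 1 and 2. It remembers the cone.

\begin{theorem}\label{cone}
Let $\Om$ and $\tilde\Om$ be homogeneous cones. If there is an isomorphism $\tilde\cR\to\cR$ that maps $\tilde\cP$ onto $\cP$ and $\tilde\cQ$ onto $\cQ$, then $\Om$ and $\tilde\Om$ are linearly isomorphic.
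\end{theorem}

The proof occupies section 5 and is independent of section 4.

\section{Weights and quantum groups for $M_0\subseteq M_1$.}

We begin with the only point at which the two cases differ. Let $\psi$ be the weight on $N$ dual to the vacuum state. By Result \ref{crossed}, its modular group $\sigma$ is given by
\begin{equation}\label{mod}
\sigma_t(\pi(x))=\pi(\nabla^{it}x\nabla^{-it})\,,\qquad\sigma_t(\lambda_g)=\lambda_g\,.
\end{equation}

\begin{proposition}\label{weights}
In Case 1, $M_0$ and $M_1$ are isomorphic to the hyperfinite {\rm II}$_\infty$ factor, and there is a trace preserving n.s.f.\ operator valued weight $M_1\to M_0$. In Case 2, they are injective factors of type {\rm III}, and there is no n.s.f.\ operator valued weight $M_1\to M_0$.
\end{proposition}
\begin{proof}
{\it Case 1.} Since $\nabla^{it}=U(s_t)$ and $s_t$ is central, (\ref{mod}) gives $\sigma_t=\Ad\lambda_{s_t}$. Write $\lambda_{s_t}=k^{it}$. Then $\psi(k^{-1}\,\cdot\,)$ is an n.s.f.\ trace on $N$.

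The dual automorphism attached to the character $g\mapsto(\det g)^{i}$ preserves $\psi$ and multiplies $k$ by a positive constant different from $1$. It therefore rescales the trace, so the factor $N$ is of type II$_\infty$. Being injective, $N$ and $N\ot B$ are hyperfinite \cite{Co}. The operator valued weight is obtained by applying Result \ref{ovw} to the traces.

\smallskip

{\it Case 2.} Suppose that $E:M_1\to M_0$ is an n.s.f.\ operator valued weight, and fix $t\neq0$. By Result \ref{ovw}, the modular group of $\psi\circ\al^{-1}\circ E$ restricts on $M_0$ to $\al\sigma_t\al^{-1}$. By Connes' cocycle theorem, it differs from $\sigma_t\ot\io$ by an inner automorphism. So there is a unitary $m\in M_1$ with
$$m\,(\sigma_t\ot\io)(\al(n))\,m^*=\al(\sigma_t(n))\qquad(n\in N)\,.$$
Taking $n=\lambda_\zeta$, we get $m=1\ot m_0$ from Lemma \ref{shift}. Now take $n=\pi(x)$ and slice as in the proof of Proposition \ref{irred}. This shows that $\Ad m_0$ maps each matrix coefficient of the first of the maps
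$$F_1(g,a)=U(g)^*\,\nabla^{it}\,T(a)\,,\qquad F_2(g,a)=U(g)^*\,T(a)\,\nabla^{it}$$
to the corresponding coefficient of the second.

The ranges of $F_1$ and $F_2$ are $\sigma$-compact, and they are disjoint by Proposition \ref{data}(5). Lemma \ref{borel}, applied to the indicator function of the range of $F_1$, gives $m_0m_0^*=0$. This is absurd, so $E$ does not exist. If $N$ were semifinite, Result \ref{ovw} would produce such an $E$. Hence $N$ is of type III.
\end{proof}

We now turn to the obstruction. Let $\sM$ be a locally compact quantum group, standardly represented on $\sH$, with dual $\hat\sM$ and multiplicative unitary $\sW\in\sM\ot\hat\sM$. Recall from \cite{KV1,KV2} that $\de_\sM(x)=\sW^*(1\ot x)\sW$, that the slices $(\omega\ot\io)(\sW^*)$ are $\sigma$-weakly dense in $\hat\sM$, and that $\sM\cap\hat\sM'=\C$. The following facts are well known, and we include the short argument.

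\begin{lemma}\label{nozero}
\begin{enumerate}
\item A projection $q\in\sM$ with $\de_\sM(q)\leq1\ot q$ equals $0$ or $1$.
\item If $p\in\hat\sM'$ and $q\in\sM$ are non-zero projections, then $pq\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inequality says that $(1\ot(1-q))\,\sW^*\,(1\ot q)=0$. Hence $(1-q)\hat\sM q=0$. Since $\hat\sM$ is self-adjoint, $q\in\sM\cap\hat\sM'=\C$.

(2) Let $q_0$ be the largest projection of $\sM$ with $pq_0=0$. As $1\ot p$ commutes with $\sW$, we have $(1\ot p)\de_\sM(q_0)=0$. So every slice $x=(\omega\ot\io)\de_\sM(q_0)$ satisfies $px=0$, and therefore $x=q_0x$. This means that $\de_\sM(q_0)\leq1\ot q_0$. Since $p\neq0$, we have $q_0\neq1$, and (1) gives $q_0=0$.
\end{proof}

\begin{theorem}\label{notqg}
The inclusion $M_0\subseteq M_1$ does not come from a locally compact quantum group, and it has no regular operator valued weight.
\end{theorem}
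\begin{proof}
Suppose that it comes from an action $\beta$ of $\sM$. By Result \ref{vaes}, the tower $M_0\subseteq M_1\subseteq M_2\subseteq M_3$ is isomorphic to
$$1\ot M_0\ \subseteq\ \beta(M_1)\ \subseteq\ \sM\ltimes M_1\ \subseteq\ B(\sH)\ot M_1\,.$$
Irreducibility gives $M_0'\cap M_3=B(\sH)\ot1$. It is clear that $M_0'\cap M_2$ contains $\hat\sM\ot1$ and that $M_1'\cap M_3$ contains $\sM'\ot1$. By Theorem \ref{depth}, we obtain an isomorphism $\cR\cong B(\sH)$ under which $\cP^c\subseteq\hat\sM'$ and $\cQ^c\subseteq\sM$. So, by Lemma \ref{nozero}(2), a non-zero projection of $\cP^c$ is never orthogonal to a non-zero projection of $\cQ^c$.

On the other hand, let $p$ and $q$ be the indicator functions of the sets $\{\sx>e/2\}$ and $\{\sy<e/2\}$. They are non-zero, and $p\in\cP^c$ and $q\in\cQ^c$ by Proposition \ref{triple}(2). Since $\sx<\sy$ everywhere, $pq=0$. This is a contradiction.

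The second claim now follows from Theorem \ref{depth} and the theorem of Enock and Nest.
\end{proof}

The proof uses only the relative commutants. So the conclusion persists after tensoring both algebras with a factor, and it holds for every step of the tower. The bialgebra that does act is itself outside the scope of Definition \ref{def1}.

\begin{corollary}
The bialgebra $(B,\de)$ has no left invariant and no right invariant n.s.f.\ weight.
\end{corollary}
\begin{proof}
By cocommutativity, such a weight would be invariant on both sides, and $(B,\de)$ would be a locally compact quantum group. But the indicator function $q$ of $I\subseteq\Om$ satisfies $\de(q)\leq1\ot q$, contrary to Lemma \ref{nozero}(1).
\end{proof}

Finally we exhibit the intermediate subfactors. For $v\in I$, define a normal $^*$-homomorphism $\theta_v:\cA\ot L^\infty(\Om)\to M_1$ by
$$\theta_v(x)(a)=\pi\bigl(\rho_{l_av}(x(a))\bigr)\,.$$
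Let $P_v$ be generated by the image of $\theta_v$ and the operators $\lambda_h\ot d_h$. Since $\rho_a=\rho_{l_av}\,\rho_{l_a(e-v)}$, the algebra $P_v$ contains $M_0$. By irreducibility it is a factor.

\begin{proposition}\label{galois}
The intermediate subfactors $P_v$, $v\in I$, are pairwise different. For every $v$, the algebra $P_v'\cap M_2$ consists of the elements $1\ot f$ with $f\in L^\infty(\Om^2)$ invariant under $L$.
\end{proposition}
\begin{proof}
Let $Y_v$ be multiplication by $(g,a)\mapsto T(g^{-1}l_av)$ on $L^2(G\times\Om,\cH)$. It commutes with each $\lambda_h\ot d_h$, because $g^{-1}l_av$ does not change under $(g,a)\mapsto(h^{-1}g,h^{-1}a)$. For $v'\in I$ and $x\in\cA\ot L^\infty(\Om)$, the operator $Y_v^*\theta_{v'}(x)Y_v$ is multiplication by
$$(g,a)\ \mapsto\ \Ad T\bigl(g^{-1}l_a(v'-v)\bigr)\bigl(U(g)^*x(a)U(g)\bigr)\,.$$
Taking $v'=v$, we see that $Y_v^*P_vY_v\subseteq\cA\ot B(L^2(G\times\Om))$.

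Suppose that $P_{v'}=P_v$. For constant $x$, the displayed function is then $\cA$-valued almost everywhere, and by continuity everywhere. Evaluating it at the identity of $G$ and at $a=e$ gives $T(v'-v)\cA T(v'-v)^*\subseteq\cA$. By symmetry, $T(v'-v)$ normalizes $\cA$. As it fixes $\xi_0$, it commutes with $J$. Hence $T(v'-v)=T(v-v')$, and $v=v'$.

For the second claim, note that $P_v'\cap M_2\subseteq M_0'\cap M_2=1\ot D$. The image of $P_v$ in $M_2$ contains $1\ot1\ot L^\infty(\Om)$. An element of $D$ that commutes with the functions of $b$ also commutes with the functions of $a+b$, and hence with $L^\infty(\Om^2)$. So it is an $L$-invariant function. Conversely, such a function commutes with the images of the generators of $P_v$, since these either lie in $N\ot L^\infty(\Om^2)$ or equal $\lambda_h\ot d_h\ot d_h$.
\end{proof}

Propositions \ref{irred}, \ref{weights} and \ref{galois}, together with Theorems \ref{depth}, \ref{cone} and \ref{notqg}, make up the Main Theorem.

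\section{Proof of the invariance of the cone}

In this section we prove Theorem \ref{cone}. The orthogonal projections used in Theorem \ref{notqg} turn out to encode the order of $I$ up to null sets. Differentiating at a typical point then recovers the cone.

For a projection $p\in\cP^c$, let $p^\circ$ be the largest projection of $\cQ^c$ that is orthogonal to $p$. This operation depends only on the triple $(\cR,\cP,\cQ)$. Call $F\subseteq I$ decreasing if $v\in F$, $u\in I$ and $u<v$ imply $u\in F$.

\begin{lemma}\label{order}
\begin{enumerate}
\item For every projection $p\in\cP^c$ there is a decreasing Borel set $F\subseteq I$ with $p^\circ=1_F(\sy)$.
\item For $\ell\in\Om^*$ and $r\in\R$ we have $1_{\{\ell>r\}}(\sx)^\circ=1_{\{\ell\leq r\}}(\sy)$.
\end{enumerate}
In particular, the projections $p^\circ$ generate the algebra of functions of $\sy$.
\end{lemma}
\begin{proof}
Let $p\in\cP^c$ and $q\in\cQ^c$ be orthogonal projections, and let $f,f'\in L^\infty(I)$. Since $p$ commutes with $f(\sz)\in\cP$ and $q$ commutes with $f'(\sw)\in\cQ$,
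$$p\,f(\sz)f'(\sw)\,q=f(\sz)\,pq\,f'(\sw)=0\,.$$
By Proposition \ref{triple}(4), it follows that $phq=0$ for every $L$-invariant $h\in L^\infty(\Om^3)$. In particular $p\,f(\sx)f'(\sy)\,q=0$.

Let $\bar p$ be the projection onto the closed span of the ranges of the operators $f(\sx)p$. It lies in $\cP^c$ and commutes with the functions of $\sx$. By Proposition \ref{triple}(2), $\bar p=1_E(\sx)$ for a Borel set $E\subseteq I$. In the same way, the ranges of the $f'(\sy)q$ define a projection $\bar q\geq q$ that is a function of $\sy$. We have just seen that $\bar p\,\bar q=0$. Taking $q=p^\circ$, we conclude that $p^\circ$ is the largest projection of the form $1_F(\sy)$ that is orthogonal to $1_E(\sx)$.

By Proposition \ref{triple}(3), $1_E(\sx)1_F(\sy)=0$ precisely when $\{(u,v)\in E\times F\mid u<v\}$ is a null set. So we may take
$$F=\{\,v\in I\mid E\cap(v-\Om)\text{ is a null set}\,\}\,,$$
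and this set is decreasing. This proves (1).

Now let $E=\{u\in I\mid\ell(u)>r\}$. If $\ell(v)\leq r$, then $E\cap(v-\Om)$ is empty. If $\ell(v)>r$, it is open and contains $(1-\varepsilon)v$ for small $\varepsilon>0$. This proves (2). The last claim follows because $\Om^*$ spans $V^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Objects belonging to $\tilde\Om$ are marked with a tilde. The given isomorphism respects the operation $p\mapsto p^\circ$. By Lemma \ref{order}, it restricts to an isomorphism $L^\infty(\tilde I)\to L^\infty(I)$. This is composition with a measure class preserving Borel isomorphism $\phi$ from a conull subset of $I$ onto a conull subset of $\tilde I$.

\smallskip

{\it Step 1: monotonicity.} Fix $\ell\in\tilde\Om^*$. By Lemma \ref{order}, for each $r\in\Q$ the set $\{\ell\circ\phi\leq r\}$ agrees up to a null set with a decreasing set $F_r\subseteq I$. We may take $F_r=\emptyset$ for $r<0$ and $F_r=I$ for $r\geq\ell(\tilde e)$. The function
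$$m_\ell(v)=\inf\{\,r\in\Q\mid v\in F_r\,\}$$
equals $\ell\circ\phi$ almost everywhere, and $m_\ell(u)\leq m_\ell(v)$ whenever $u<v$.

Choose a basis of $V$ inside $\Om$. In these coordinates $m_\ell$ is non-decreasing in each variable. By Result \ref{monotone} it is differentiable almost everywhere, and its derivative is non-negative on $\Om$.

\smallskip

{\it Step 2: the derivative preserves the cones.} Fix a countable dense subset $S\subseteq\tilde\Om^*$ and a basis of $\tilde V^*$ contained in $S$. Change $\phi$ on a null set, to a map $I\to\tilde V$ such that $\ell\circ\phi=m_\ell$ everywhere for $\ell$ in this basis. Then $\phi$ is differentiable almost everywhere.

If two functions agree almost everywhere, they have the same derivative at every point where both are differentiable. Applying this to $\ell\circ\phi$ and $m_\ell$ for all $\ell\in S$, we find that for almost every $v\in I$ the derivative $d\phi_v$ maps the closure of $\Om$ into the closure of $\tilde\Om$.

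The same reasoning applies to the inverse isomorphism. It gives a map $\tilde\phi:\tilde I\to V$ with the corresponding properties, and $\tilde\phi\circ\phi$ is the identity almost everywhere.

\smallskip

{\it Step 3: the derivative is invertible.} Since $\phi$ preserves the measure class, we can choose $v\in I$ such that $\phi(v)\in\tilde I$ and the conclusions of Step 2 hold for $\phi$ at $v$ and for $\tilde\phi$ at $\phi(v)$. Then $\tilde\phi\circ\phi$ is defined near $v$, is differentiable at $v$, and is almost everywhere the identity. By the chain rule,
$$d\tilde\phi_{\phi(v)}\circ d\phi_v=\io\,.$$
Hence $\dim V\leq\dim\tilde V$, and by symmetry the dimensions agree. So $d\phi_v$ is invertible, and both it and its inverse preserve the closed cones. It therefore maps $\Om$ onto $\tilde\Om$.
\end{proof}

\section{Appendix}

Here we state the results from the literature that were used above, and prove two auxiliary lemmas.

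\begin{result}[Second quantization, \cite{EO}]\label{fock}
Let $j$ be an anti-unitary involution on a Hilbert space $\fh$, and $\delta$ a strictly positive operator with $j\delta^{it}=\delta^{it}j$ for all $t\in\R$. Put
$$\fk=\{\,f\in D(\delta^{1/2})\mid j\delta^{1/2}f=f\,\}\,.$$
Let $\cA$ be the von Neumann algebra on the symmetric Fock space that is generated by the Weyl operators $\exp i(a(f)+a^*(f))$, $f\in\fk$. Then the vacuum is cyclic and separating for $\cA$. Its modular conjugation and modular unitaries are the second quantizations of $j$ and $\delta^{it}$. If a unitary on $\fh$ maps $\fk$ into $\fk$, then conjugation by its second quantization maps $\cA$ into $\cA$.
\end{result}

The algebra $\cA$ is injective. Indeed, the Weyl operators form a projective representation of the abelian group $\fk$. Averaging their adjoint action with an invariant mean gives a norm one projection onto $\cA'$, and $\cA$ is anti-isomorphic to $\cA'$.

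The next lemma is the usual positive energy argument, compare \cite{BGL}. We use the notation of section 2.

\begin{lemma}\label{half}
For $a\in\Om$ we have $\st_a\fk\subseteq\fk$.
\end{lemma}
\begin{proof}
Let $f\in\fk$. The function $t\mapsto\delta^{it}f$ extends to a bounded continuous function on the strip $-\frac12\leq\operatorname{Im}t\leq0$ that is analytic in the interior. By (\ref{scal}), $\delta^{it}\st_af=m_t\,\delta^{it}f$ for real $t$, where
$$m_t(p)=\exp\bigl(i\,e^{\mp2\pi t}\langle p,a\rangle\bigr)\qquad(p\in\pm\Om^*)\,.$$
On the strip, $e^{\mp2\pi t}\langle p,a\rangle$ has non-negative imaginary part for both signs. So $|m_t|\leq1$ there, and $t\mapsto m_t\,\delta^{it}f$ is bounded and continuous on the strip and analytic inside. Since $m_{-i/2}=\st_{-a}$, it follows that $\st_af\in D(\delta^{1/2})$ and $\delta^{1/2}\st_af=\st_{-a}\delta^{1/2}f$. Applying $j$ gives $j\delta^{1/2}\st_af=\st_af$.
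\end{proof}

\begin{result}[Crossed products, \cite{Ha1,Co}]\label{crossed}
Let $\cA\subseteq B(\cH)$ have a cyclic and separating vector $\xi_0$, with modular objects $J$ and $\nabla$. Let $U$ be a continuous unitary representation of a unimodular group $G$ that fixes $\xi_0$ and normalizes $\cA$. Then the crossed product is in standard form on $L^2(G,\cH)$, with modular conjugation $(J_N\xi)(g)=U(g)^*J\xi(g^{-1})$. The dual weight of the vector state has the modular group {\rm (\ref{mod})} and is invariant under the dual automorphisms given by characters of $G$. If $\cA$ is injective and $G$ is amenable, the crossed product is injective.
\end{result}

\begin{result}[Operator valued weights, \cite{Ha2}]\label{ovw}
Let $M_0\subseteq M_1$ be von Neumann algebras and $\psi_0$ an n.s.f.\ weight on $M_0$. If $E:M_1\to M_0$ is an n.s.f.\ operator valued weight, then the modular group of $\psi_0\circ E$ extends that of $\psi_0$. Conversely, every n.s.f.\ weight on $M_1$ whose modular group extends that of $\psi_0$ is of the form $\psi_0\circ E$.
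\end{result}

\begin{result}[{\cite[Sec.~5]{Va1}}]\label{vaes}
Let $\beta:P\to\sM\ot P$ be an action of a locally compact quantum group, and let $\sM\ltimes P$ be the von Neumann algebra generated by $\beta(P)$ and $\hat\sM\ot1$. Then $\beta(P)\subseteq\sM\ltimes P\subseteq B(\sH)\ot P$ is a basic construction.
\end{result}

\begin{result}[\cite{CC}]\label{monotone}
A real function on an open box in $\R^n$ that is non-decreasing in each variable is Fr\'echet differentiable almost everywhere.
\end{result}

\begin{lemma}\label{borel}
Let $Y=G\times\Om$, and let $F_1,F_2$ be strongly continuous maps from $Y$ to the unitary group of $\cH$. Let $k$ be a unitary on $L^2(Y)$ such that
$$k\,\langle F_1(\cdot)\xi,\eta\rangle\,k^*=\langle F_2(\cdot)\xi,\eta\rangle\qquad(\xi,\eta\in\cH)\,.$$
Then $k\,(f\circ F_1)\,k^*=f\circ F_2$ for every bounded Borel function $f$ on the unitary group. If $F_1$ is injective, the functions $f\circ F_1$ exhaust $L^\infty(Y)$.
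\end{lemma}
\begin{proof}
The functions $f$ with the stated property form a unital $^*$-algebra that is closed under bounded pointwise limits of sequences. It contains the matrix coefficients, and these generate the Borel structure of the unitary group. This proves the first claim. If $F_1$ is injective, it restricts to a homeomorphism on each compact subset of the $\sigma$-compact space $Y$. So it is a Borel isomorphism onto a Borel set, which proves the second claim.
\end{proof}

\end{document}
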